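\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation and Remark}

\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Short proofs for $\Gm$-full ideals]{Short proofs of the Harima--Watanabe theorems on $\Gm$-full ideals and componentwise linear ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harima and Watanabe characterized the weak Lefschetz property for $\Gm$-full ideals by graded Betti numbers, and showed that an ideal is completely $\Gm$-full exactly when it is componentwise linear. We derive both results from one short exact sequence, over an infinite field of any characteristic. Generic initial ideals occur in neither the hypotheses nor the proofs, and no earlier result on either class of ideals is assumed.
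\end{abstract}

\maketitle

\section{Introduction}

Wiebe \cite[Theorem 3.1]{Wiebe} found that the graded Betti numbers of an $\Gm$-primary componentwise linear ideal $I$ decide whether $R/I$ has the weak Lefschetz property. Harima and Watanabe \cite{HW1} followed this with two main results. The first extends Wiebe's criterion to $\Gm$-full ideals \cite[Theorems 10 and 11]{HW1}. The second says that complete $\Gm$-fullness is equivalent to componentwise linearity when the reverse lexicographic generic initial ideal is stable \cite[Theorem 20]{HW1}. They later removed the stability hypothesis \cite[Theorem 1.1]{HW2}. We give simpler proofs of all these statements, which appear below as Theorems~\ref{thm:wlp}, \ref{thm:wlp2} and~\ref{thm:cwl}.

Our tool is the exact sequence
\[
0\rightarrow N\rightarrow I/xI\rightarrow \ov I\rightarrow 0,
\]
where $x$ is a linear form and $\ov I$ is the image of $I$ in $R/xR$. The equality $\Gm I:x=I$ says that $N$ meets $\Gm(I/xI)$ in zero, and the sequence then splits by linear algebra.

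The proof of the Lefschetz criterion in \cite{HW1} draws on Watanabe's work on syzygies \cite{W2}, on a special minimal generating set from Goto and Hayasaka \cite{GH}, and on a study of the Hilbert function of a generic hyperplane section based on \cite[Theorem A]{W1}. We keep its plan of comparing $I$ with $\ov I$, but need none of these three inputs. The splitting gives Watanabe's formula for the Betti numbers at once. Moreover, any linear form with $\Gm I:x=I$ has the smallest possible kernel on $R/I$, so the Lefschetz property can be tested on that one form, general or not.

The saving is larger for the second result. To show that a completely $\Gm$-full ideal is componentwise linear, both \cite{HW1} and \cite{HW2} pass to the generic initial ideal and apply a criterion of Nagel and R\"omer \cite[Theorem 2.5]{NR}. In \cite{HW2} a theory of $t$-sequences is developed to verify that criterion. We instead apply the sequence above to the ideal generated by $I_j$. By induction on the number of variables, $N$ is generated in degrees at most $j+1$, while $\Gm$-fullness says that $N_{j+1}=0$. So $N$ lives in degree $j$, and linearity follows. We have not found this argument in the literature.

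Some of the ingredients are known, although we prove all of them. The splitting appears for local rings in Asadollahi and Puthenpurakal \cite[Proposition 2.3]{AP}, who build on \cite{GH}. Formula \eqref{eq:betti} is \cite[Corollary 8]{W2}, in the graded form of \cite[Proposition 5]{HW1}. The passage from componentwise linear to completely $\Gm$-full follows the outline of \cite[Proposition 18]{HW1}, with the linear form chosen as by Conca, De Negri and Rossi \cite[Section 2]{CDR}.

Section~2 treats the exact sequence. Sections~3 and~4, which contain the two applications, are independent of each other apart from the final corollary.

In what follows $K$ is an infinite field, $R=K[x_1,\ldots,x_n]$ is standard graded, and $\Gm=(x_1,\ldots,x_n)$. Ideals are homogeneous and proper. A statement holds for a \emph{general} linear form if it holds on a nonempty Zariski open subset of $R_1$.

\section{A splitting property of $\Gm$-full ideals}

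\begin{definition}[\cite{W1}]
An ideal $I$ of $R$ is \emph{$\Gm$-full} if $\Gm I:y=I$ for some $y\in R$.
\end{definition}

\begin{notation}\label{koszul}
Let $M$ be a finitely generated graded module over a polynomial ring $S$ in $r$ variables over $K$. We abbreviate
\[
b_{i,j}(M)=\beta_{i,i+j}(M)=\dim_K\Tor_i^S(M,K)_{i+j}.
\]
This is the dimension of the middle homology of the Koszul complex
\[
\textstyle\bigwedge^{i+1}S_1\otimes M_{j-1}\rightarrow\bigwedge^{i}S_1\otimes M_{j}\rightarrow\bigwedge^{i-1}S_1\otimes M_{j+1}.
\]
The first three facts below are read off from this complex. The fourth comes from $0\to J\to S\to S/J\to0$.
\begin{enumerate}
\item[(a)] $b_{i,j}(M)=0$ if $M_j=0$ or $i>r$.
\item[(b)] $b_{r,j}(M)=\dim_K\Soc(M)_j$, where $\Soc(M)=\{u\in M\mid S_1u=0\}$.
\item[(c)] $b_{i,j}(M)=\binom ri\dim_KM_j$ if $S_1M=0$.
\item[(d)] $b_{i,j}(J)=b_{i+1,j-1}(S/J)$ for an ideal $J$ of $S$ and $i\geq0$.
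\end{enumerate}
\end{notation}

\begin{notation}\label{sequence}
Let $I$ be an ideal of $R$ and $x$ a nonzero linear form. Write $\ov R=R/xR$ and $\ov I=(I+xR)/xR$, and set
\[
M=I/xI,\qquad N=(I\cap xR)/xI .
\]
There is an exact sequence of graded $\ov R$-modules
\begin{equation}\label{eq:seq}
0\rightarrow N\rightarrow M\rightarrow\ov I\rightarrow0,
\end{equation}
and division by $x$ gives $N_j\cong((I:x)/I)_{j-1}$. Betti numbers of $\ov R$-modules are always taken over $\ov R$. Since $x$ is a nonzerodivisor on $R$ and on $I$, a minimal free resolution of $I$ reduces modulo $x$ to one of $M$. Hence $b_{i,j}(M)=b_{i,j}(I)$.
\end{notation}

\begin{proposition}\label{prop:split}
With Notation~\ref{sequence}, we have $\Gm I:x=I$ if and only if $N\cap\Gm M=0$. In that case $I:x=I:\Gm$, and for all $i\geq 0$ and all $j$ we have $\dim_KN_j=b_{n-1,j}(I)$ and
\begin{equation}\label{eq:betti}
b_{i,j}(\ov I)=b_{i,j}(I)-\binom{n-1}{i}b_{n-1,j}(I).
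\end{equation}
\end{proposition}

\begin{proof}
The equivalence follows from
\[
N\cap\Gm M=(\Gm I\cap xR)/xI=x(\Gm I:x)/xI .
\]
Suppose that this module is zero. Then $\Gm N=0$, that is, $I:x=I:\Gm$. Choose a graded vector space complement $C$ of $N$ in $M$ which contains $\Gm M$. It is a submodule, because $\Gm C\subseteq\Gm M\subseteq C$. Thus $M\cong\ov I\oplus N$, and Remark~\ref{koszul}(c) gives
\[
b_{i,j}(I)=b_{i,j}(\ov I)+\binom{n-1}{i}\dim_KN_j .
\]
Finally $b_{n-1,j}(\ov I)=0$ by Remark~\ref{koszul}(a) and (d), so $\dim_KN_j=b_{n-1,j}(I)$.
\end{proof}

The next lemma is needed only because the definition allows $y$ to be nonlinear. It is contained in \cite[Remark 2(i)]{W1}, and the device of a linear form with indeterminate coefficients is taken from that paper.

\begin{lemma}\label{lem:linear}
Let $n\geq1$. If $I$ is $\Gm$-primary and $\Gm$-full, then $\Gm I:x=I$ for some nonzero linear form $x$.
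\end{lemma}

\begin{proof}
Let $\Gm I:y=I$. As $yI\subseteq\Gm I\neq I$, we have $y\in\Gm$, say $y=\sum a_ix_i$ with $a_i\in R$. Take new variables $t=(t_1,\ldots,t_n)$ and put $X=\sum t_ix_i$. Multiplication by $y+X$ is an injective map
\[
(R/I)[t]\rightarrow(R/\Gm I)[t],
\]
as one sees from the terms of lowest degree in $t$. The $R$-algebra automorphism $t_i\mapsto t_i-a_i$ sends $y+X$ to $X$, so multiplication by $X$ is injective too. It is a map of finite free $K[t]$-modules, so it has a nonzero minor of size $\dim_KR/I$. Choose $c\in K^n$ at which this minor does not vanish. Then $x=\sum c_ix_i$ maps $R/I$ injectively to $R/\Gm I$, as required.
\end{proof}

\section{The WLP for $\Gm$-full ideals}

\begin{definition}
An Artinian algebra $A=R/I$ has the \emph{weak Lefschetz property} (WLP) if, for some linear form $L$, each map $\times L:A_{j-1}\to A_j$ is injective or surjective.
\end{definition}

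In this section $n\geq1$, the ideal $I$ is $\Gm$-primary, $A=R/I$, and
\[
d=\min\{j\mid\beta_{n-1,n-1+j}(I)>0\}.
\]
By Remark~\ref{koszul}(b) and (d), the socle of $A$ begins in degree $d-1$. The following is a version of \cite[Lemma 8]{HW1} in which $x$ need not be general.

\begin{lemma}\label{lem:wlp}
Let $x$ be any linear form with $\Gm I:x=I$, and put $\ov A=A/xA$. Then $A$ has the WLP if and only if $\ov A_d=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:split}, the kernel of $x$ on $A$ is $\Soc(A)$. So $\times x:A_{j-1}\to A_j$ is injective for $j<d$. If $\ov A_d=0$, it is surjective for $j\geq d$, and $A$ has the WLP.

Conversely, let $L$ be as in the definition. It kills $\Soc(A)_{d-1}\neq0$, so it maps $A_{d-1}$ onto $A_d$. The kernel of $x$ is contained in that of $L$. Comparing ranks, we see that $x$ also maps $A_{d-1}$ onto $A_d$.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{HW1}}]\label{thm:wlp}
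For an $\Gm$-primary $\Gm$-full ideal $I$ of $R$, with $d$ as above, the following are equivalent.
\begin{enumerate}
\item[(i)] $R/I$ has the WLP.
\item[(ii)] $\beta_{n-1,n-1+j}(I)=\beta_{0,j}(I)$ and $\beta_{n-2,n-2+j}(I)=(n-1)\beta_{0,j}(I)$ for all $j>d$.
\item[(iii)] $\beta_{i,i+j}(I)=\binom{n-1}{i}\beta_{0,j}(I)$ for all $j>d$ and all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n=1$, then $I=(x_1^d)$ and all three conditions hold. Let $n\geq2$, and let $x$ be any linear form with $\Gm I:x=I$; one exists by Lemma~\ref{lem:linear}.

(i) $\Rightarrow$ (iii): Let $j>d$. Then $\ov A_{j-1}=0$ by Lemma~\ref{lem:wlp}, so $b_{i,j}(\ov I)=b_{i+1,j-1}(\ov A)=0$ for all $i\geq0$. Hence \eqref{eq:betti} reads $b_{i,j}(I)=\binom{n-1}{i}b_{n-1,j}(I)$, and the case $i=0$ identifies $b_{n-1,j}(I)$ with $b_{0,j}(I)$.

(iii) $\Rightarrow$ (ii): Take $i=n-1$ and $i=n-2$.

(ii) $\Rightarrow$ (i): By \eqref{eq:betti} with $i=n-2$,
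\begin{equation}\label{eq:last}
b_{n-2,j}(\ov I)=0\quad\text{for all }j>d .
\end{equation}
Since $b_{n-2,j}(\ov I)=\dim_K\Soc(\ov A)_{j-1}$, the algebra $\ov A$ has no socle in degrees $\geq d$. Its top nonzero component lies in its socle, so $\ov A_d=0$ and Lemma~\ref{lem:wlp} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 11]{HW1}}]\label{thm:wlp2}
Let $I$ be $\Gm$-primary. Suppose that, for some linear form $x$, we have $\Gm I:x=I$ and $\ov I$ is an $\Gm$-full ideal of $R/xR$. Then the conditions of Theorem~\ref{thm:wlp} are also equivalent to
\begin{enumerate}
\item[(ii$'$)] $\beta_{n-1,n-1+j}(I)=\beta_{0,j}(I)$ for all $j>d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $n\geq2$, and only (ii$'$) $\Rightarrow$ (i) needs proof. By Lemma~\ref{lem:linear}, formula \eqref{eq:betti} applies to $\ov I$ as well as to $I$. Taking $i=0$ in both, and using that Betti numbers are nonnegative, we get
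\[
b_{n-2,j}(\ov I)\leq b_{0,j}(\ov I)=b_{0,j}(I)-b_{n-1,j}(I).
\]
So (ii$'$) implies \eqref{eq:last}, which we have shown to imply (i).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:wlp} shows that the last two free modules of the resolution suffice. An $\Gm$-primary $\Gm$-full ideal $I$ defines an algebra with the WLP if and only if $\beta_{n-2,n-2+j}(I)=(n-1)\beta_{n-1,n-1+j}(I)$ for all $j>d$.
\end{remark}

\section{Componentwise linearity and hyperplane sections}

\begin{definition}[\cite{W2}; {\cite[Definition 15]{HW1}}]
For $n=0$, the zero ideal is \emph{completely $\Gm$-full}. For $n>0$, an ideal $I$ is \emph{completely $\Gm$-full} if, for a general linear form $x$, we have $\Gm I:x=I$ and $\ov I$ is completely $\Gm$-full in $R/xR$.
\end{definition}

\begin{definition}[\cite{HH}]
Let $I_{\langle j\rangle}$ be the ideal generated by $I_j$. The ideal $I$ is \emph{componentwise linear} if every $I_{\langle j\rangle}$ has a linear resolution, that is, $b_{i,k}(I_{\langle j\rangle})=0$ for all $i$ and all $k\neq j$.
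\end{definition}

Ideals in this section need not be $\Gm$-primary.

\begin{proposition}\label{prop:section}
Let $n\geq1$ and let $I$ be an ideal of $R$.
\begin{enumerate}
\item[(1)] If $\Gm I:x=I$ and $\ov I$ is componentwise linear for some linear form $x$, then $I$ is componentwise linear.
\item[(2)] If $I$ is componentwise linear, then $\Gm I:x=I$ and $\ov I$ is componentwise linear for a general linear form $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be a nonzero linear form. For each $j\geq0$ put $J=I_{\langle j\rangle}$, and consider the sequence \eqref{eq:seq} for $J$. Thus
\[
M=J/xJ,\qquad N=(J\cap xR)/xJ,\qquad \ov J=\ov I_{\langle j\rangle}.
\]
Since $J_j=I_j$ and $J_{j+1}=R_1I_j=(\Gm I)_{j+1}$, division by $x$ gives
\begin{equation}\label{eq:degree}
N_{j+1}\cong((\Gm I:x)/I)_j .
\end{equation}
We also note the following.
\begin{enumerate}
\item[$(*)$] If $N_{>j}=0$, then $J$ has a linear resolution if and only if $\ov J$ does.
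\end{enumerate}
Indeed, $M$ is generated in degree $j$, so in this case $N=N_j$ and $N\cap\Gm M=0$. Proposition~\ref{prop:split}, applied to $J$, then gives $b_{i,k}(J)=b_{i,k}(\ov J)$ for all $k\neq j$.

(1) In the exact sequence
\[
\Tor_1^{\ov R}(\ov J,K)\rightarrow N/\Gm N\rightarrow M/\Gm M
\]
the left term is concentrated in degree $j+1$, because $\ov J$ has a linear resolution. The right term is concentrated in degree $j$. So $N$ is generated in degrees at most $j+1$. But $N_{j+1}=0$ by \eqref{eq:degree}. Hence $N_{>j}=0$, and $J$ has a linear resolution by $(*)$.

(2) For large $j$ we have $I_{\langle j\rangle}=I\cap\Gm^j$, so $\Ass(R/I_{\langle j\rangle})\subseteq\Ass(R/I)\cup\{\Gm\}$. The set $\bigcup_j\Ass(R/I_{\langle j\rangle})\setminus\{\Gm\}$ is therefore finite, and a general linear form $x$ lies in none of its members. For such an $x$ and every $j$, the module $(J:x)/J$ has no associated prime other than $\Gm$. Thus $N$ has finite length.

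If $N\neq0$, its top nonzero component lies in $\Soc(M)$. By Remark~\ref{koszul}(b),
\[
\dim_K\Soc(M)_k=b_{n-1,k}(M)=b_{n-1,k}(J)=0\quad\text{for }k\neq j .
\]
Hence $N_{>j}=0$. As this holds for every $j$, we obtain $\Gm I:x=I$ from \eqref{eq:degree}, and $\ov I$ is componentwise linear by $(*)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 20]{HW1}, \cite[Theorem 1.1]{HW2}}]\label{thm:cwl}
An ideal of $R$ is completely $\Gm$-full if and only if it is componentwise linear.
\end{theorem}

\begin{proof}
For $n=0$ the only ideal is zero, and it has both properties. Let $n>0$. By induction the two properties agree for ideals of $R/xR$, for every nonzero linear form $x$. The two implications are now parts (1) and (2) of Proposition~\ref{prop:section}.
\end{proof}

We end by recovering Wiebe's theorem and \cite[Corollary 12]{HW1}.

\begin{corollary}
Let $n\geq1$, and let $I$ be an $\Gm$-primary ideal which is componentwise linear or, equivalently, completely $\Gm$-full. Then conditions {\rm(i)}, {\rm(ii$'$)} and {\rm(iii)} of Section~3 are equivalent.
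\end{corollary}

\begin{proof}
A general linear form satisfies the hypothesis of Theorem~\ref{thm:wlp2}.
\end{proof}

\end{document}
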